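\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zs}{\mathcal{Z}}

\begin{document}

\title[Primitive divisors in the critical orbit of $x^d+c$]{On primitive prime divisors in the critical orbit of $x^d+c$, uniformly in $c$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the rational numbers $c$ for which the $n$th term of the critical orbit of $x^d+c$ has no primitive prime divisor. When $n$ is an odd prime, we prove that the number of such $c$ is bounded by an absolute constant, and is at most four for all but finitely many pairs $(d,n)$. For each $d$ we also bound the prime indices $n$ that can occur, uniformly for all $c$ outside arbitrarily small neighborhoods of two real numbers. The main step uses Hilbert reciprocity: if $n$ is odd and squarefree and the primitive part of the $n$th term is a square, then the signs of the orbit follow one of two patterns up to the least prime factor of $n$.
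\end{abstract}

\subjclass[2020]{Primary 37P05, 11D59; Secondary 11A15, 37E05}
\keywords{Primitive prime divisor, rigid divisibility sequence, Hilbert symbol, Thue equation}

\maketitle

\section{Introduction}

Let $d\geq 2$, let $c=a/b$ be a rational number in lowest terms with $b\geq 1$, and let $f^n$ be the $n$th iterate of $f(x)=x^d+c$. We always assume that the orbit of the critical point $0$ is infinite, which is automatic if $b\geq 2$. In lowest terms,
$$f^n(0)=A_n/b^{d^{n-1}}.$$
A prime is a \textit{primitive prime divisor} of $A_n$ if it divides $A_n$ and none of $A_1,\dots,A_{n-1}$. The \textit{Zsigmondy set} $\Zs(d,c)$ consists of the $n\geq 2$ for which $A_n$ has no primitive prime divisor.

For $c\in\Z$ this set is finite by Rice \cite{Rice}, and is contained in $\{2\}$ by Doerksen and Haensch \cite{DH}. Krieger (\cite{Krieger}, Theorem 1.3) showed that $\Zs(d,c)\subset\{2\}$ for every rational $c$, unless
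\begin{equation}\label{range}
d \text{ is even and } c\in I_d:=\bigl(-2^{1/(d-1)},-1\bigr).
\end{equation}
In the range \eqref{range} the orbit can return very close to $0$. There she proved that $\#\Zs(d,c)\leq 23$, and that the largest element has an effective bound depending on $c$ (\cite{Krieger}, Theorems 1.1 and 1.2).

This leaves the problem of uniformity in $c$. Is the largest element of $\Zs(d,c)$ bounded independently of $c$, as it is for Lucas sequences by Bilu, Hanrot and Voutier \cite{BHV}? For a given $n$, how many $c$ can have $n\in\Zs(d,c)$? Uniform results on dynamical Zsigmondy sets are known under the $abc$ conjecture; see Looper \cite{Looper}. For an odd prime $n$, the second question asks for the number of solutions of a Thue equation of degree $(d^{n-1}-1)/(d-1)$. The general bound of Bombieri and Schmidt \cite{BS} is linear in the degree, hence exponential in $n$. Our first result removes the dependence on both $n$ and $d$.

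\begin{corollary}\label{count}
There is an absolute constant $C$ such that, for every $d\geq 2$ and every odd prime $n$, at most $C$ rational numbers $c$ satisfy $n\in\Zs(d,c)$. For all but finitely many such pairs $(d,n)$, there are at most four.
\end{corollary}

We turn to the first question. For even $d$, let $c_d^*$ be the unique real $c\in I_d$ for which $f^3(0)$ is a fixed point. For example, $c_2^*=-1.543\dots$.

\begin{corollary}\label{uniform}
\textup{(i)} Let $d$ be even and $\varepsilon>0$. There is a constant $L(d,\varepsilon)$ with the following property. If $c\in\Q$ is at distance at least $\varepsilon$ from $-2^{1/(d-1)}$ and from $c_d^*$, then every squarefree element of $\Zs(d,c)$ has a prime factor at most $L(d,\varepsilon)$. In particular, this constant bounds the primes in $\Zs(d,c)$.

\textup{(ii)} Let $d=2$ and $c\in\Q\cap[-1.94,-1.76]$. For every squarefree $n>1$ coprime to $6$, some primitive prime divisor divides $A_n$ to an odd power.
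\end{corollary}

Both corollaries come from the next theorem, which converts a hypothesis on the factorization of $A_n$ into information about the real orbit. Let $\Zs^{\square}(d,c)$ be the set of $n\geq 2$ such that every primitive prime divisor of $A_n$ divides it to an even power. It contains $\Zs(d,c)$.

\begin{theorem}\label{signs}
Let $d$ be even and $c\in\Q\cap I_d$. Let $n\in\Zs^{\square}(d,c)$ be odd and squarefree, with least prime factor $\ell$. Then one of the following holds:
\begin{enumerate}
\item[(a)] $f^i(0)>0$ for all $i$ with $2\leq i<\ell$;
\item[(b)] $f^i(0)<0$ for all odd $i<\ell$.
\end{enumerate}
If $n$ is prime, then one of these holds with $i=n$ included.
\end{theorem}

For prime $n$, a parameter with $n\in\Zs(d,c)$ makes $f^n(0)$ extremely small. The number of real parameters with $f^n(0)=0$ grows exponentially with $n$, but Theorem \ref{signs} singles out two of them. To state this, define monic polynomials $Y_k\in\Z[t]$ by
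$$Y_1=1,\qquad Y_{k+1}=tY_k^d+1.$$
Then $f^k(0)=c\,Y_k(c^{d-1})$, and $Y_k$ has degree $N_k=(d^{k-1}-1)/(d-1)$.

\begin{theorem}\label{roots}
Let $d$ be even and let $n$ be an odd prime. There are two real roots $\xi_1,\xi_2\in(-2,-1)$ of $Y_n$ such that every $c=a/b$ with $n\in\Zs(d,c)$ satisfies
$$\min_{j=1,2}\bigl|c^{d-1}-\xi_j\bigr|\leq 24\,d\,b^{-(d-1)N_n}.$$
\end{theorem}

These results do not settle the first question above. They do not exclude the few possible parameters near $\xi_1$ and $\xi_2$, and they give no uniform bound for indices that are even or not squarefree. The constant $C$ in Corollary \ref{count} is not computed.

The use of Jacobi symbols to show that terms of a divisibility sequence are not squares goes back to Ko \cite{Ko} and Rotkiewicz \cite{Rot}. Stoll \cite{Stoll} used congruences modulo sums of orbit elements to show that the primitive parts for $x^2+c$ are not squares, for integers $c$ in certain residue classes. His is the closest earlier argument; see also \cite{Hindes} and \cite{Stoll26}. In Stoll's setting the orbit escapes to infinity and its sign is eventually constant. In the range \eqref{range} the signs are the unknown, and we choose Hilbert symbols that are trivial at every finite place in order to determine them. This is an argument of Brauer--Manin type. The final count in Corollary \ref{count} uses the classical method of Thue \cite{Thue}.

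Since Corollary \ref{uniform}(ii) gives primes of odd multiplicity, it also yields maximal steps in the tower of splitting fields.

\begin{corollary}\label{galois}
Let $f(x)=x^2+c$ with $c=a/b\in[-1.94,-1.76]$, and suppose that $|a|$ is not a square. Let $K_n$ be the splitting field of $f^n$ over $\Q$. Then $[K_n:K_{n-1}]=2^{2^{n-1}}$ for every squarefree $n>1$ coprime to $6$.
\end{corollary}

\section{Proofs of Main Results}

Throughout this section $d$ is even. We put
$$\gamma=c^{d-1},\qquad \beta=b^{d-1},\qquad g(y)=\gamma y^d+1,\qquad y_k=g^k(0)=f^k(0)/c.$$
Thus $y_0=0$ and $y_k=Y_k(\gamma)$ for $k\geq 1$. The $y_k$ are distinct because the orbit is infinite. Our first lemma records their valuations.

\begin{lemma}\label{val}
Let $p$ be a prime.
\begin{enumerate}
\item[(i)] If $p\mid b$, then $v_p(y_k)=N_k\,v_p(\gamma)$ for all $k\geq 1$.
\item[(ii)] If $p\nmid b$, then all $y_k$ lie in $\Z_p$. Suppose that $p\mid y_k$ for some $k\geq 1$, and take $k$ minimal. Then $k\geq 2$ and $p$ is a primitive prime divisor of $A_k$. For $e\geq 1$, we have $v_p(y_e)=v_p(A_k)$ if $k\mid e$, and $v_p(y_e)=0$ otherwise.
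\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows by induction from $N_{k+1}=dN_k+1$. In (ii), if $p\mid a$ then $y_k\equiv 1\pmod p$ for all $k\geq 1$. If $p\nmid ab$ then $v_p(y_e)=v_p(A_e)$, and the assertion is the rigid divisibility of $(A_e)$, proved in (\cite{Krieger}, Lemma 2.2).
\end{proof}

We write $(x,y)_v$ for the Hilbert symbol at a place $v$ of $\Q$, and use the following facts (\cite{Serre}, Chapter III). The symbol is bimultiplicative, $(x,1-x)_v=1$, and $\prod_v(x,y)_v=1$. The real symbol is $-1$ exactly when both entries are negative. For odd $p$, we have $(x,y)_p=1$ if $v_p(x)$ is even and $y$ is a unit. If $y\equiv 1\pmod 4$ in $\Z_2$, then
\begin{equation}\label{unram}
(x,y)_2=(-1)^{v_2(x)(y-1)/4}.
\end{equation}
The next lemma is the arithmetic core of the paper. Set
$$u_i=y_{i+1}-y_i,\qquad u_i'=\frac{y_{i+2}-y_i}{y_2}.$$

\begin{lemma}\label{odd}
Let $n\in\Zs^{\square}(d,c)$ be odd and squarefree, with least prime factor $\ell$, and put
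$$w=\prod_{e\mid n,\ e>1}y_e.$$
For every odd prime $p$ we have $(wy_i,u_i)_p=1$ for $2\leq i\leq\ell$, and $(wy_i,u_i')_p=1$ for odd $i$ with $3\leq i\leq\ell$.
\end{lemma}

\begin{proof}
The product $w$ has an odd number of factors, and each has odd index $e\geq\ell\geq i$. Let $u$ denote $u_i$ or $u_i'$.

Suppose that $p\mid b$. For $k\geq 2$ we have
\begin{equation}\label{pole}
y_k=\gamma y_{k-1}^d\Bigl(1+\frac{1}{\gamma y_{k-1}^d}\Bigr),
\end{equation}
and the last factor is $1$ modulo $p$. So $y_k/\gamma$ is a square in $\Q_p$. Hence $wy_i$ is a square, and the symbol is trivial.

Suppose now that $p\nmid b$. Then $u\in\Z_p$, since $y_2$ divides $g^i(y_2)-g^i(0)$. We claim that $v_p(w)$ is even. This is clear if $p$ divides no $y_e$ with $e\mid n$. Otherwise the index $k$ of Lemma \ref{val}(ii) divides $n$, and $v_p(w)$ is $v_p(A_k)$ times the number of divisors of $n/k$. That number is even if $k<n$, and $v_p(A_k)$ is even if $k=n$. This proves the claim. There are now three cases.

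If $p\mid y_i$, then $y_{i+1}\equiv 1$ and $y_{i+2}\equiv y_2\pmod p$. When $i$ is odd we also have $p\nmid y_2$, by Lemma \ref{val}(ii). So $u\equiv 1\pmod p$, and $u$ is a square.

If $p\nmid y_i$ and $p\mid u$, then $y_e\equiv y_i\pmod p$ for all $e\geq i$ when $u=u_i$, and for all odd $e\geq i$ when $u=u_i'$. In both cases $wy_i$ is congruent to an even power of the unit $y_i$, so it is a square.

If $p\nmid y_iu$, then $u$ is a unit and $v_p(wy_i)$ is even. So the symbol is trivial in all three cases.
\end{proof}

\begin{lemma}\label{infty}
In the situation of Lemma \ref{odd}, assume that $c\in I_d$. If $3\leq i\leq\ell$ and $wy_i<0$, then $u_i>0$. If moreover $i$ is odd, then $u_i'>0$.
\end{lemma}

\begin{proof}
By Lemma \ref{odd} and the product formula, it suffices to show that the symbols in question are trivial at $2$ for $3\leq i\leq\ell$.

If $v_2(\gamma)<0$ and $k\geq 3$, then $v_2(\gamma y_{k-1}^d)\leq-3$, so $y_k/\gamma$ is a square in $\Q_2$ by \eqref{pole}. If $v_2(\gamma)>0$, then $y_k\equiv 1+\gamma\pmod 8$ for all $k\geq 2$. In both cases $wy_i$ is a square in $\Q_2$.

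Suppose that $v_2(\gamma)=0$. By induction, $y_k\equiv y_2\pmod 8$ for even $k\geq 2$, and $y_k\equiv y_3\pmod 8$ for odd $k\geq 3$. Here $y_2$ is even and $y_3\equiv 1\pmod 4$. So $wy_i$ is again a square when $i$ is odd. For even $i\geq 2$, put $z=y_i/y_{i+1}$. Then $wy_i/z$ is a square and $u_i=y_{i+1}(1-z)$. Since $v_2(z)=v_2(y_2)$ by Lemma \ref{val}(ii), formula \eqref{unram} gives
\begin{equation}\label{two}
(wy_i,u_i)_2=(z,y_{i+1})_2\,(z,1-z)_2=(-1)^{v_2(y_2)(y_3-1)/4}.
\end{equation}
This sign does not depend on $i$, and we evaluate it at $i=2$. As $-1<y_2<0$ and $\gamma<0$, the number $u_2=\gamma(y_2^d-1)$ is positive. Thus $(wy_2,u_2)_v=1$ at the real place, and also at all odd primes by Lemma \ref{odd}. The product formula shows that the sign in \eqref{two} is $1$.
\end{proof}

We next need some real dynamics, and for this we allow $\gamma$ to be any negative real number. There is a unique $\kappa>0$ with
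$$\gamma=\Gamma(\kappa):=-\kappa(1+\kappa)^{d-1},$$
and $\rho=1/(1+\kappa)$ is the positive fixed point of $g$. Rescaling by $\rho$ gives $y_k=\rho Z_k(\kappa)$, where
\begin{equation}\label{Z}
Z_0=0,\qquad Z_{k+1}=1-\kappa\,(Z_k^d-1).
\end{equation}
The function $Z_2=1-\kappa((1+\kappa)^d-1)$ is strictly decreasing. It equals $0$ when $\gamma=-1$, and is less than $-1$ when $\gamma=-2$. Define $\kappa^*$ by $Z_2(\kappa^*)=-1$, and put $\gamma^*=\Gamma(\kappa^*)\in(-2,-1)$. Then $\gamma^*=(c_d^*)^{d-1}$, and $y_2<-\rho$ if and only if $\gamma<\gamma^*$.

\begin{lemma}\label{real}
Let $\gamma\in(-2,-1)$ be real.
\begin{enumerate}
\item[(i)] All $y_k$ lie in $[-1,1]$, and $\rho>1/2$. We have $g(y)>y$ on $[-1,\rho)$ and $g(y)<y$ on $(\rho,1]$.
\item[(ii)] If $\gamma\geq\gamma^*$, then $y_k\geq\rho$ for all odd $k$.
\item[(iii)] If $\gamma<\gamma^*$, then $y_j>0$ for some $j\geq 2$, and $y_i<0$ for some odd $i$.
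\end{enumerate}
\end{lemma}

\begin{proof}
The map $g$ sends $[-1,1]$ into itself. The function $g(y)-y$ is concave, positive at $-1$ and $1/2$, and negative at $1$. This proves (i). If $\gamma\geq\gamma^*$, then $g([\rho,1])=[y_2,\rho]\subset[-\rho,\rho]$ and $g([-\rho,\rho])=[\rho,1]$, which proves (ii).

Let $\gamma<\gamma^*$. If $y_j\leq 0$ for all $j\geq 2$, then these points increase to a fixed point in $[-1,0]$, contrary to (i).

For the last assertion, we first show that $g^2$ has no fixed point $s\in[0,\rho)$. If it had one, then $t=g(s)>\rho$ would satisfy $1=t+|\gamma|s^d=s+|\gamma|t^d$. Put $h_k=(t^{k+1}-s^{k+1})/(t-s)$. Then $|\gamma|h_{d-1}=1$, and so
$$h_d=th_{d-1}+s^d=h_{d-1}(t+|\gamma|s^d)=h_{d-1}.$$
The ratios $h_k/h_{k-1}$ are nonincreasing, because $h_k^2-h_{k-1}h_{k+1}=(st)^k\geq 0$. They are therefore at least $1$ for $k\leq d$. Hence $h_{d-1}\geq h_0=1$ and $|\gamma|\leq 1$, a contradiction.

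Since $g^2(0)<0$, it follows that $g^2(y)<y$ on $[0,\rho)$. Also $y_3<\rho$, since $y_2<-\rho$. If $y_3,y_5,\dots$ were all nonnegative, they would decrease to a fixed point of $g^2$ in $[0,\rho)$, and there is none.
\end{proof}

\begin{proof}[Proof of Theorem \ref{signs}]
As $c<0$, the numbers $f^i(0)$ and $y_i$ have opposite signs. We show that (a) holds if $w<0$, and that (b) holds if $w>0$. This also gives the last sentence of the theorem, because $w=y_n$ when $n$ is prime.

Suppose that $w<0$, and let $3\leq i\leq\ell$. If $y_i>0$, then $g(y_i)>y_i$ by Lemma \ref{infty}, so $y_i<\rho$. Thus $y_i<\rho$ for all $2\leq i\leq\ell$. For $2\leq i<\ell$, the inequality $g(y_i)<\rho$ means that $|y_i|>\rho$. Hence $y_i<-\rho$, which gives (a).

Suppose that $w>0$, and that $y_i<0$ for some odd $i$ with $3\leq i\leq\ell-2$. Since $y_2<0$, Lemma \ref{infty} gives $y_{i+2}<y_i$. We may apply it again at $i+2$, and obtain
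\begin{equation}\label{run}
y_{i+4}<y_{i+2}<y_i<0.
\end{equation}
Since $g$ increases on $[-1,0]$, we have $y_{i+3}<y_{i+1}$. If $y_{i+3}>0$, then $y_{i+4}>y_{i+2}$ because $g$ decreases on $[0,1]$. If $y_{i+3}\leq 0$, then $y_{i+4}>y_{i+3}>y_{i+2}$ by Lemma \ref{real}(i). Both conclusions contradict \eqref{run}, so (b) holds.
\end{proof}

Before the next proof, note that every complex root of $Y_n$ has modulus at most $2$. Indeed, if $|t|>2$, then $|Y_k(t)|\geq 1$ for all $k$ by induction. Also $Y_k(-2)=-1$ for all $k\geq 2$.

\begin{proof}[Proof of Theorem \ref{roots}]
We first construct the two roots. For $k\geq 2$ let
$$S_k=\{t\in[-2,-1]: Y_2(t),\dots,Y_k(t)<0\}.$$
We claim that $S_k=[-2,\eta_k)$ for a root $\eta_k$ of $Y_k$, and that $Y_k'\geq 1/2$ on $S_k$. This holds for $k=2$, with $\eta_2=-1$. If it holds for $k$, then on $S_k$ we have $tY_k^{d-1}>0$, so
$$Y_{k+1}'=Y_k^d+d\,t\,Y_k^{d-1}Y_k'>Y_k^d>0.$$
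Thus $Y_{k+1}$ increases from $-1$ to $1$ on $[-2,\eta_k]$, and has one root $\eta_{k+1}$ there. On $S_{k+1}$ we have $Y_k^d=(1-Y_{k+1})/|t|\geq 1/2$. This proves the claim, and we put $\xi_1=\eta_n$.

Next let $T_1=(\kappa^*,\infty)$, and for odd $k\geq 3$ let $T_k=\{\kappa\in T_{k-2}:Z_k(\kappa)>0\}$. We claim that $T_k=(\kappa^*,\kappa_k)$ for a root $\kappa_k$ of $Z_k$, and that on $T_k$ we have $Z_k<1$ and
\begin{equation}\label{deriv}
Z_k'\leq-(1-Z_k)/\kappa.
\end{equation}
On $T_{k-2}$, the function $Z_{k-1}^d$ is increasing and greater than $1$. For $k=3$, this is because $Z_2<-1$ is decreasing. For $k\geq 5$, it follows from \eqref{Z}, because $Z_{k-2}\in(0,1)$ is decreasing by induction. Now \eqref{Z} gives $Z_k<1$ and \eqref{deriv} on all of $T_{k-2}$. We have $Z_k(\kappa^*)=1$. Moreover $Z_3\to-\infty$ as $\kappa\to\infty$, and $Z_k(\kappa_{k-2})=Z_2(\kappa_{k-2})<0$ for $k\geq 5$. This proves the claim. We put $\xi_2=\Gamma(\kappa_n)$. It is a root of $Y_n$ smaller than $\gamma^*$, so it lies in $(-2,-1)$.

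Now suppose that $n\in\Zs(d,c)$. Then $c\in I_d$, by Krieger's theorem quoted at \eqref{range}. Since $n$ is prime, Lemma \ref{val} shows that $v_p(y_n)=0$ for all $p\nmid b$, and that
$$|y_n|=\beta^{-N_n}\leq 1/8.$$
In case (a) of Theorem \ref{signs} we have $\gamma\in S_n$, so $|\gamma-\xi_1|\leq 2|y_n|$.

In case (b), Lemma \ref{real}(ii) and the inequality $y_n<\rho$ give $\gamma<\gamma^*$. So $\gamma=\Gamma(\kappa_0)$ with $\kappa_0\in T_n$. For $\kappa\in[\kappa_0,\kappa_n]$ we have $1\leq|\Gamma(\kappa)|\leq 2$, which forces $1/(2d)\leq\kappa\leq 1$. Since $Z_n(\kappa_0)\leq 2y_n\leq 1/4$, inequality \eqref{deriv} gives $Z_n'\leq-1/2$ on this interval. Hence $\kappa_n-\kappa_0\leq 4y_n$. On the same interval,
$$|\Gamma'(\kappa)|=|\Gamma(\kappa)|\Bigl(\frac1\kappa+\frac{d-1}{1+\kappa}\Bigr)\leq 6d.$$
Therefore $|\gamma-\xi_2|\leq 24\,d\,y_n$.
\end{proof}

To deduce Corollary \ref{count}, we count very good approximations to a single root. The following lemma is Thue's argument \cite{Thue}. We include the proof because we need it uniformly in the degree.

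\begin{lemma}\label{thue}
There is an absolute constant $C_0\geq 60$ with the following property. Let $N\geq C_0$, and let $\xi$ be a real irrational algebraic integer of degree $r\leq N$, all of whose conjugates have modulus at most $2$. Then at most two rational numbers $t\in[-2,2]$ have reduced denominator $q\geq C_0$ and satisfy $|t-\xi|\leq q^{-0.9N}$.
\end{lemma}

\begin{proof}
All implied constants are absolute, and $C_0$ is taken sufficiently large. Suppose that $t_0,t_1,t_2$ are three such numbers, with denominators $q_0\leq q_1\leq q_2$. The inequalities $1/(q_jq_{j+1})\leq|t_j-t_{j+1}|\leq 2q_j^{-0.9N}$ give $q_{j+1}\geq q_j^{N/2}$. Put
$$m=\lfloor\log q_2/\log q_1\rfloor,\qquad K=\lfloor 2Nm/3\rfloor.$$
Then $m\geq\lfloor N/2\rfloor$ and $\log q_1\geq(N/2)\log C_0$. Let $h$ be the minimal polynomial of $\xi$. From $q_1^{-r}\leq|h(t_1)|\leq 4^Nq_1^{-0.9N}$ we get $r>0.8N$, so $rm>K$.

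The remainder of $x^k$ modulo $h$ lies in $\Z[x]$, and equals
$$\frac{1}{2\pi i}\int_{|z|=3}\frac{z^k}{h(z)}\cdot\frac{h(z)-h(x)}{z-x}\,dz.$$
We have $|h(z)|\geq 1$ for $|z|=3$, and $|h(x)|\leq 3^r$ for $|x|=1$. So the coefficients of this remainder are at most $3^{k+r+1}$ in modulus.

We seek $P,Q\in\Z[x]$ of degree at most $K$ such that $P+\xi Q$ vanishes to order at least $m$ at $\xi$. This amounts to $rm\leq Nm$ linear equations, with integer coefficients of size $e^{O(K)}$, in $2K+2\geq 4Nm/3$ unknowns. Siegel's lemma gives a nonzero solution with coefficients of size $e^{O(K)}$.

The polynomial $W=P'Q-PQ'$ is nonzero. Otherwise $P+\xi Q$ would be a nonzero constant times a nonzero polynomial in $\Q[x]$ divisible by $h^m$, contradicting $rm>K$. Let $j$ be the order of vanishing of $P+t_2Q$ at $t_1$. Then $W$ vanishes at $t_1$ to order at least $j-1$. If $j\geq 1$, Gauss's lemma shows that $q_1^{j-1}$ divides the leading coefficient of $W$. So in all cases
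$$j\leq 1+O(K/\log q_1)\leq m/10.$$

The rational number $\Theta=(P+t_2Q)^{(j)}(t_1)/j!$ is nonzero, and its denominator divides $q_1^Kq_2$. Hence
$$|\Theta|\geq q_1^{-K-m-1}\geq q_1^{-0.7Nm}.$$
On the other hand, write $P+t_2Q=(P+\xi Q)+(t_2-\xi)Q$ and expand the first summand around $\xi$. This gives
$$|\Theta|\leq e^{O(K)}\bigl(|t_1-\xi|^{m-j}+|t_2-\xi|\bigr)\leq e^{O(Nm)}q_1^{-0.8Nm}.$$
Together these bounds give $q_1=O(1)$, which is false for large $C_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{count}]
We may assume \eqref{range}. Then $b\geq 2$, and the map $c\mapsto\gamma$ is injective. The roots $\xi_1,\xi_2$ of Theorem \ref{roots} are algebraic integers in $(-2,-1)$, so they are irrational. Their conjugates have modulus at most $2$.

We have $N_n\geq C_0$ for all but finitely many pairs $(d,n)$. For such a pair, $24d\leq 2^{6(d-1)}\leq\beta^{0.1N_n}$. By Theorem \ref{roots} and Lemma \ref{thue}, at most four parameters $c$ with $\beta\geq C_0$ satisfy $n\in\Zs(d,c)$. Only finitely many pairs $(d,c)$ in the range \eqref{range} have $\beta<C_0$, and each has a finite Zsigmondy set by \cite{Krieger}. So they affect only finitely many pairs $(d,n)$. This proves the second assertion.

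For each of the remaining pairs $(d,n)$ we have $N_n\geq 3$. So Theorem \ref{roots} and Roth's theorem \cite{Roth} leave only finitely many $c$. The first assertion follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{uniform}]
(i) Taking $L\geq 2$, we may assume that $n$ is odd and $c\in I_d$.

Suppose first that $c\geq c_d^*$ and $n\in\Zs(d,c)$. By Lemma \ref{val}, the integer $\beta^{N_n}y_n$ divides $\prod_{e=1}^{n-1}\beta^{N_e}y_e$. Since $|y_e|\leq 1$ and $N_1+\dots+N_{n-1}<N_n$, we get $|y_n|\leq 1/\beta\leq 1/2$. This contradicts Lemma \ref{real}(ii).

It remains to treat the compact interval $J=[-2^{1/(d-1)}+\varepsilon,\ c_d^*-\varepsilon]$. For each real $c\in J$, Lemma \ref{real}(iii) gives an index $j\geq 2$ with $y_j>0$, and an odd index $i$ with $y_i<0$. Both inequalities persist in a neighborhood of $c$. By compactness, there is an $L$ such that we can take $i,j\leq L$ for every $c\in J$. Both alternatives of Theorem \ref{signs} then fail when $\ell>L$.

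(ii) On the given interval, $y_3=1+c(1+c)^2$ is increasing in $c$. Its values at the endpoints show that $-0.715<y_3<0$. Hence $y_4>1-1.94\cdot 0.715^2>0$. So both alternatives of Theorem \ref{signs} fail when $\ell\geq 5$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{galois}]
We follow the Kummer-theoretic argument of Stoll \cite{Stoll}. Some prime divides $a$ to an odd power, and it divides every $f^k(0)$ to the same power. So none of the numbers $\pm f^k(0)$, $k\geq 1$, is a square. If $f^{k-1}$ is irreducible with root $\theta$, then $\theta-c$ has norm $\pm f^k(0)$, so it is not a square in $\Q(\theta)$. By induction, every $f^k$ is irreducible.

The field $K_n$ is generated over $K_{n-1}$ by the square roots of the $2^{n-1}$ numbers $\theta-c$ with $f^{n-1}(\theta)=0$. The relations among these numbers modulo squares form an $\mathbb{F}_2$-vector space, on which the $2$-group $\mathrm{Gal}(K_{n-1}/\Q)$ acts. If this space is nonzero, it has a nonzero fixed vector. By transitivity, $\prod_\theta(\theta-c)=f^n(0)$ is then a square in $K_{n-1}$.

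Let $p$ be a prime given by Corollary \ref{uniform}(ii). It does not divide $b$, and it is odd because $0$ has period $n>2$ modulo $p$. Since $p\nmid A_1\cdots A_{n-1}$, the polynomial $f^{n-1}$ is separable modulo $p$. So $p$ is unramified in $K_{n-1}$. As $v_p(f^n(0))$ is odd, $f^n(0)$ is not a square in $K_{n-1}$, and there are no nontrivial relations.
\end{proof}

\section{A congruence case}

For one $2$-adic class of quadratic parameters, a single Hilbert symbol excludes all odd squarefree indices.

\begin{proposition}
Let $c>-2$ be rational, with $c\equiv 1\pmod{4\Z_2}$. Then $\Zs^{\square}(2,c)$ contains no odd squarefree integer.
\end{proposition}

\begin{proof}
Suppose that it contains such an integer $n$. Neither Lemma \ref{odd} nor the derivation of \eqref{two} uses the real position of $c$. Here $v_2(y_2)=1$ and $y_3\equiv 5\pmod 8$, so $(wy_2,u_2)_2=-1$ by \eqref{two}. This symbol is trivial at odd primes by Lemma \ref{odd}. It is trivial at the real place because $u_2=c^2(c+2)>0$. This contradicts the product formula.
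\end{proof}

\section{Appendix}

We illustrate the results for $d=2$. Nothing in this section is used above.

\smallskip
$\bullet$ For $c=-7/4$ we have $f^3(0)=-7/256$, so $3\in\Zs(2,c)$. Thus exceptions at odd prime indices do occur. This one falls under alternative (b) of Theorem \ref{signs}.

\smallskip
$\bullet$ The polynomial $Y_5$ has three real roots, near $-1.985$, $-1.861$ and $-1.625$. The outer two are $\xi_1$ and $\xi_2$. By Corollary \ref{uniform}(ii), no rational approximation to the middle root, however good, gives a numerator $A_5$ without a primitive prime divisor.

\smallskip
$\bullet$ For odd $n\geq 3$ we have $Y_n(-2)=-1$ and $Y_n(-1)=1$. So the post-critically finite parameters $c=-2$ and $c=-1$ solve the Thue equation $b^{N_n}Y_n(a/b)=\pm1$. Their orbits have the sign patterns (a) and (b) respectively. For this reason we do not expect reciprocity alone to remove either alternative.

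\begin{thebibliography}{99}

\bibitem{BHV} Yu. Bilu, G. Hanrot and P. M. Voutier, \textit{Existence of primitive divisors of Lucas and Lehmer numbers}, J. Reine Angew. Math. 539 (2001), 75--122.

\bibitem{BS} E. Bombieri and W. M. Schmidt, \textit{On Thue's equation}, Invent. Math. 88 (1987), 69--81.

\bibitem{DH} K. Doerksen and A. Haensch, \textit{Primitive prime divisors in zero orbits of polynomials}, Integers 12 (2012); arXiv:1009.3971.

\bibitem{Hindes} W. Hindes, \textit{The arithmetic of curves defined by iteration}, Acta Arith. 169 (2015), 1--27.

\bibitem{Ko} Chao Ko, \textit{On the Diophantine equation $x^2=y^n+1$, $xy\neq 0$}, Sci. Sinica 14 (1965), 457--460.

\bibitem{Krieger} H. Krieger, \textit{Primitive prime divisors in the critical orbit of $z^d+c$}, Int. Math. Res. Not. IMRN 2013, no. 23, 5498--5525. Numbering as in arXiv:1203.2555.

\bibitem{Looper} N. Looper, \textit{The $abc$-conjecture implies uniform bounds on dynamical Zsigmondy sets}, Trans. Amer. Math. Soc. 373 (2020); arXiv:1711.01507.

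\bibitem{Rice} B. Rice, \textit{Primitive prime divisors in polynomial arithmetic dynamics}, Integers 7 (2007), A26.

\bibitem{Roth} K. F. Roth, \textit{Rational approximations to algebraic numbers}, Mathematika 2 (1955), 1--20.

\bibitem{Rot} A. Rotkiewicz, \textit{Applications of Jacobi's symbol to Lehmer's numbers}, Acta Arith. 42 (1983), 163--187.

\bibitem{Serre} J.-P. Serre, \textit{A Course in Arithmetic}, Grad. Texts in Math. 7, Springer, 1973.

\bibitem{Stoll} M. Stoll, \textit{Galois groups over $\Q$ of some iterated polynomials}, Arch. Math. (Basel) 59 (1992), 239--244.

\bibitem{Stoll26} M. Stoll, \textit{When do all iterates of $x^2+a$ have maximal Galois group?}, arXiv:2611.14014.

\bibitem{Thue} A. Thue, \textit{\"Uber Ann\"aherungswerte algebraischer Zahlen}, J. Reine Angew. Math. 135 (1909), 284--305.

\end{thebibliography}

\end{document}
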